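\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Uniqueness without time continuity]{Uniqueness without time continuity
for a supercritical semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study mild solutions of $u_t=\Delta u+|u|^{p-1}u$ which are bounded in time,
but not assumed to be continuous, with values in the critical space $L^{n(p-1)/2}$.
For $p>p_S:=(n+2)/(n-2)$, we prove that such a solution is determined by its initial value
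and is classical at positive times.
This holds in $\R^n$ and in every domain with compact $C^1$ boundary,
with no smallness, sign condition or energy inequality,
and it extends to the critical Lorentz spaces with finite second index.
The uniqueness statement is known to be false for $n/(n-2)<p<p_S$.
The main step is a Liouville theorem for ancient distributional solutions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
This paper is concerned with the uniqueness of solutions to
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
	&u_t=\Delta u+|u|^{p-1}u &&\mbox{ in }\Omega\times(0,T),\\
	&u=0 &&\mbox{ on }\partial\Omega\times(0,T),\\
	&u(\cdot,0)=u_0 &&\mbox{ in }\Omega,
\end{aligned}
\right.
\end{equation}
where $\Omega\subset\R^n$, $n\geq3$, $p>1$ and $0<T<\infty$.
Write $f(u):=|u|^{p-1}u$, and let $S_\Omega(t)$ be the Dirichlet heat semigroup.
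A \emph{mild solution} is a measurable function satisfying
\begin{equation}\label{eq:mild}
	u(t)=S_\Omega(t)u_0+\int_0^tS_\Omega(t-s)f(u(s))\,ds
\end{equation}
almost everywhere. If $p<m<\infty$, this identity makes sense for
$u_0\in L^m(\Omega)$ and $u\in L^\infty(0,T;L^m(\Omega))$.
Whether it determines $u$ depends on the position of $m$ relative to the exponent
\[
	q_c:=\frac{n(p-1)}{2},
\]
for which the Lebesgue norm is invariant under the scaling of the equation.

For $m>\max\{q_c,p\}$, uniqueness holds in the whole of $L^\infty(0,T;L^m)$
by a Gronwall argument, see \cite{We80} and \cite[Theorem 1.2]{CITT}.
For $m=q_c>p$, Brezis and Cazenave \cite[Theorem 4]{BC96} proved uniqueness
in the smaller class $C([0,T];L^{q_c})$.
Their condition $q_c>p$, which means $p>n/(n-2)$,
cannot be relaxed to $q_c\geq p$, see \cite{NS85,Te02}.
The extension to Lorentz spaces in \cite[Theorem 1.3]{CITT} also assumes continuity in time.
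Continuity allows one to write $|u|^{p-1}$ as a bounded function plus a function
which is small in $L^{n/2}$, uniformly in $t$.
A bound on the norm gives no such decomposition, since the norm may concentrate.
The following question therefore remains.

\begin{problem}
Let $q_c>p$ and $u_0\in L^{q_c}(\Omega)$.
Is there at most one mild solution of \eqref{eq:main} in $L^\infty(0,T;L^{q_c}(\Omega))$?
\end{problem}

Below the Sobolev exponent $p_S:=(n+2)/(n-2)$, the answer is negative.
For $1+2/n<p<p_S$, Haraux and Weissler \cite{HW82} found a solution
\begin{equation}\label{eq:HW}
	u(x,t)=t^{-\frac{1}{p-1}}V(x/\sqrt t),\qquad x\in\R^n,\ t>0,
\end{equation}
with a positive and rapidly decaying profile $V$.
Its $L^{q_c}$ norm is constant, and its initial value is zero.
For $p>p_S$ such profiles do not exist.
This rules out only one mechanism, however.
A solution in $L^\infty(0,T;L^{q_c})$ is not known beforehand to be smooth on any time interval,
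and concentrations might appear and disappear at a dense set of times.
To our knowledge, the problem has been open for $p>p_S$, even when $u_0=0$.

\subsection{Main theorem}
We give an affirmative answer for all $p>p_S$.
The result is stated in the Lorentz spaces $L^{q_c,r}$; the Lebesgue space is the case $r=q_c$.

\begin{theorem}\label{th:main}
Let $n\geq3$, $p>p_S$ and $1\leq r<\infty$.
Let $\Omega$ be $\R^n$ or a domain with compact $C^1$ boundary,
and let $u_0\in L^{q_c,r}(\Omega)$.
Then \eqref{eq:main} has at most one mild solution in $L^\infty(0,T;L^{q_c,r}(\Omega))$.
Any such solution belongs to $C^{2,1}(\Omega\times(0,T))$
and is bounded on $\Omega\times(\tau,T)$ for each $\tau\in(0,T)$.
\end{theorem}

The regularity assertion has a local form, which involves no initial or boundary condition.
By a \emph{distributional solution} we mean a function $u\in L^p_\loc$
satisfying $u_t-\Delta u=f(u)$ in the sense of distributions.
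We write $Q_\rho:=B_\rho\times(-\rho^2,0)$.

\begin{theorem}[Local regularity]\label{th:local}
Let $n\geq3$, $p>p_S$ and $1\leq r<\infty$.
If $u$ is a distributional solution in $Q_1$ with
$\esssup_{-1<t<0}\|u(t)\|_{L^{q_c,r}(B_1)}\leq M$, then
\[
	\|u\|_{L^\infty(Q_{1/2})}\leq C(n,p,r,M).
\]
\end{theorem}

Both results are deduced by rescaling from the next one.

\begin{theorem}[Liouville theorem]\label{th:liou}
Let $n\geq3$, $p>p_S$ and $1\leq r<\infty$.
The only distributional solution in $\R^n\times(-\infty,0)$
which belongs to $L^\infty(-\infty,0;L^{q_c,r}(\R^n))$ is zero.
\end{theorem}

Let us describe the difficulty and the proof.
For smooth solutions, the basic tool is the monotonicity formula of Giga and Kohn \cite{GK85}.
Its derivation multiplies the equation by $u_t$.
In our class, the equation gives $u_t$ only the spatial integrability exponent $q_c/p$.
This is less than $2$ for every $p$ if $n\leq4$, and for $p<n/(n-4)$ if $n\geq5$.
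Thus the formula cannot be applied directly.
In the theory of suitable weak solutions (see \cite{WW21}),
the relations which imply it are part of the definition.

We prove the formula only for one well chosen solution.
If Theorem \ref{th:liou} fails, we select a nonzero ancient solution $U$
which minimizes a scale invariant size.
Near a time at which $U(t)\neq0$, a concentration at small scales
would produce a nonzero ancient solution of strictly smaller size.
Hence $U$ is classical except at the times when it vanishes identically.
Since $p>p_S$, the Giga--Kohn energy is continuous even at those times.
Monotonicity then reduces the question to backward self-similar solutions,
and these are excluded by unique continuation.

The use of a minimal counterexample goes back to Kenig and Merle \cite{KM06},
and to \cite{GKP13,KK11} for the Navier--Stokes equations.
Those arguments start from a well-posed flow and a profile decomposition.
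Here uniqueness is the point at issue, so we minimize over distributional solutions
and use only local compactness and Fatou's lemma.
Miura and Takahashi \cite{MT22} observed that, for $p>p_S$, a critical bound makes
rescaled classical solutions strongly compact in the local energy space.
Proposition \ref{pro:cpt} is a version of this fact for distributional solutions.
Our treatment of self-similar solutions follows \cite{MT22,MS19}
and rests on the backward uniqueness theorem of Escauriaza, Seregin and \v{S}ver\'ak \cite{ESS03}.

\begin{remark}[Range of $p$]
For $n/(n-2)<p<p_S$, the solution \eqref{eq:HW}, extended by zero to $t\leq0$
and translated in time, violates all three theorems.
For $p=p_S$, the Aubin--Talenti steady states violate Theorems \ref{th:local} and \ref{th:liou}.
We do not treat the uniqueness problem at $p=p_S$.
\end{remark}

\begin{remark}[Larger spaces]
The index $r=\infty$ cannot be allowed.
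The singular steady state $c|x|^{-2/(p-1)}$ is an unbounded mild solution in $L^{q_c,\infty}(\R^n)$.
If $p$ lies between $p_S$ and the Joseph--Lundgren exponent,
a second and smaller solution has the same initial value, see \cite{GV97}.
In that range, uniqueness also fails in $C([0,T);L^m(\R^n))$ for every $1\leq m<q_c$,
as shown by Glogi\'c, Hofmanov\'a, Lange and Luongo \cite{GHLL}.
\end{remark}

\begin{remark}[Results for classical solutions]
For $p>p_S$, a classical solution cannot blow up while its $L^{q_c}$ norm stays bounded.
This was proved in \cite{MT22} for $C^{2+\gamma}$ domains,
after the type I case had been settled in \cite{MS19}.
An extension to $L^{q_c,r}$ is mentioned in \cite{MT22}.
In $\R^n$, the norm tends to infinity \cite{MT23},
and Barker, Miura and Takahashi \cite{BMT} obtained quantitative bounds.
Their main estimate implies Theorem \ref{th:liou} for classical solutions with $r=q_c$.
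All these works assume smoothness before the time under consideration.
They do not exclude a second, singular solution which branches off from a smooth one.
\end{remark}

\subsection{Organization of this paper}
Section \ref{sec:pot} contains two estimates for heat potentials.
We use them in Section \ref{sec:cpt} to obtain compactness and continuity of the energy,
and in Section \ref{sec:eps} to prove an $\eps$-regularity theorem for subsolutions.
Theorem \ref{th:liou} is proved in Section \ref{sec:liou},
and Theorems \ref{th:local} and \ref{th:main} in Section \ref{sec:main}.
Appendix \ref{sec:ker} deals with heat kernels of rescaled domains.
Appendix \ref{sec:uc} states the two unique continuation results that we quote.

\subsection{Notation}
From now on, $n\geq3$, $p>p_S$ and $1\leq r<\infty$ are fixed. We set
\[
	\alpha:=\frac{2}{p-1},\qquad q:=q_c=\frac n\alpha .
\]
Then $p\alpha=\alpha+2$, and $p>p_S$ is equivalent to $q>p+1$.
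Constants $C$ depend only on $n$, $p$ and $r$ unless we indicate otherwise.
Functions on subsets of $\R^n$ are extended by zero.
The Gauss kernel is denoted by $G(x,t)$, with $G=0$ for $t\leq0$, and
\[
	Ig(x,t):=\int_{-\infty}^t\int_{\R^n}G(x-y,t-s)g(y,s)\,dy\,ds.
\]

For $1<m<\infty$ and $1\leq l\leq\infty$, we use the Lorentz norm
\[
	\|g\|_{m,l}:=\|\sigma^{1/m}g^{**}(\sigma)\|_{L^l((0,\infty),d\sigma/\sigma)},
	\qquad g^{**}(\sigma):=\frac1\sigma\sup_{|E|\leq\sigma}\int_E|g|\,dx.
\]
The following facts are standard, see \cite{BS88}.
These norms are lower semicontinuous under convergence in $L^1_\loc$.
The norm $\|g\|_{m,\infty}$ is comparable to $\sup_\lambda\lambda|\{|g|>\lambda\}|^{1/m}$,
and $\|g\|_{q,\infty}\leq C\|g\|_{q,r}$. For $1\leq m<q$,
\begin{equation}\label{eq:holder}
	\int_E|g|^m dx\leq C_m|E|^{1-\frac mq}\|g\|_{q,\infty}^m,
	\qquad
	\||g|^{p-1}h\|_{q/p,\infty}\leq C\|g\|_{q,\infty}^{p-1}\|h\|_{q,\infty}.
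\end{equation}
Because $r<\infty$, each $g\in L^{q,r}(\R^n)$ satisfies
\begin{equation}\label{eq:tail}
	\|g\one_{\{|g|>L\}}\|_{q,\infty}+\|g\one_{\{|x|>L\}}\|_{q,\infty}\to0
	\quad\mbox{ as }L\to\infty.
\end{equation}

For $z=(x_0,t_0)$ and $\rho>0$, we put $Q_\rho(z):=B_\rho(x_0)\times(t_0-\rho^2,t_0)$ and
\[
	u^{z,\rho}(x,t):=\rho^\alpha u(x_0+\rho x,t_0+\rho^2t),
	\qquad
	A(u;z,\rho):=\rho^{\alpha-n}\iint_{Q_\rho(z)}|u|^p\,dx\,dt.
\]
This rescaling preserves the equation and the norms $\|\cdot\|_{q,l}$,
and $A(u;z,\rho)=A(u^{z,\rho};0,1)$. By \eqref{eq:holder},
\begin{equation}\label{eq:Abound}
	A(u;z,\rho)\leq C\esssup_{t_0-\rho^2<t<t_0}\|u(t)\one_{B_\rho(x_0)}\|_{q,\infty}^p.
\end{equation}

\section{Potential estimates}\label{sec:pot}

We begin with a refinement of Meyer's inequality \cite{Me97} (see also \cite{Te02}).
It shows that $Ig$ is small in $L^{q,\infty}$ when $g$ is small in a Morrey sense,
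even if $g$ is large in $L^{q/p,\infty}$.
The proof uses the splitting argument of Hedberg \cite{He72} and Meyer.

\begin{proposition}\label{pro:pot}
Let $t\in\R$ and $K,\eta>0$. Suppose that $g\geq0$ satisfies
\[
	\esssup_{s<t}\|g(s)\|_{q/p,\infty}\leq K,
	\qquad
	\sup_{x\in\R^n,\ \rho>0}\rho^{\alpha-n}\iint_{Q_\rho(x,t)}g\leq\eta.
\]
Then
\begin{equation}\label{eq:pot}
	\|Ig(t)\|_{q,\infty}\leq C\eta^{1-\frac1p}K^{\frac1p}.
\end{equation}
The first hypothesis alone implies
\begin{equation}\label{eq:meyer}
	\|Ig(t)\|_{q,\infty}\leq CK.
\end{equation}
\end{proposition}

\begin{proof}
For $R>0$, write $Ig(t)=J_1+J_2$, where $J_1$ is the integral over $t-s<R^2$.
Minkowski's inequality gives $\|J_1\|_{q/p,\infty}\leq R^2K$.

Let $\rho=2^jR$ with $j\geq1$. If $\rho^2/4\leq t-s<\rho^2$, then
\[
	G(x-y,t-s)\leq C\rho^{-n}e^{-|x-y|^2/(4\rho^2)}.
\]
Cover $\R^n$ by the balls $B_\rho(x+\rho k/\sqrt n)$, $k\in\mathbf Z^n$.
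The second hypothesis shows that this range of $s$ contributes
at most $C\eta\rho^{-\alpha}$ to $J_2(x)$.
Summing over $j$, we get $J_2\leq C_0\eta R^{-\alpha}$.

Given $\lambda>0$, choose $R$ so that $C_0\eta R^{-\alpha}=\lambda/2$,
that is, $R^2=(2C_0\eta/\lambda)^{p-1}$. Then
\[
	|\{Ig(t)>\lambda\}|\leq|\{J_1>\lambda/2\}|
	\leq C\Big(\frac{R^2K}{\lambda}\Big)^{\frac qp}
	\leq C(\eta^{p-1}K)^{\frac qp}\lambda^{-q}.
\]
This is \eqref{eq:pot}.
Since $\int_{B_\rho(x)}g(s)\leq CK\rho^{n-\alpha-2}$,
the second hypothesis always holds with $\eta=CK$, and \eqref{eq:meyer} follows.
\end{proof}

For localization, we fix $\chi\in C^\infty(\R^{n+1})$ with $0\leq\chi\leq1$ such that
$\chi=1$ on $B_{3/4}\times(-9/16,\infty)$ and $\chi=0$ outside $B_{7/8}\times(-7/8,\infty)$.

\begin{lemma}\label{lem:loc}
Let $v,g\in L^1(Q_1)$ satisfy $v_t-\Delta v\leq g$ in the sense of distributions.
Then there is a function $H$ with $\|H\|_{C^2(\overline{Q_{1/2}})}\leq C\|v\|_{L^1(Q_1)}$ such that
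\[
	v\leq I(\chi g)+H\quad\mbox{ a.e. in }Q_{1/2}.
\]
Equality holds if $v_t-\Delta v=g$.
\end{lemma}

\begin{proof}
In $\R^n\times(-\infty,0)$, we have
\[
	(\partial_t-\Delta)(\chi v)\leq\chi g+(\chi_t+\Delta\chi)v-2\operatorname{div}(v\nabla\chi).
\]
For $0\leq\varphi\in C_0^\infty(Q_{1/2})$, set $\psi(y,s):=\iint G(x-y,t-s)\varphi(x,t)\,dx\,dt$.
This function is smooth and nonnegative, vanishes for $s$ near $0$,
and solves $-\psi_s-\Delta\psi=\varphi$.
It is an admissible test function, because every term above is supported in the support of $\chi$.
Testing gives the assertion with
\[
	H(x,t):=\iint_{Q_1}\big[G(x-y,t-s)(\chi_s+\Delta\chi)
	-2\nabla G(x-y,t-s)\cdot\nabla\chi\big]v\,dy\,ds.
\]
The derivatives of $\chi$ are supported at a positive distance from $Q_{1/2}$,
and $G$ is smooth away from the origin of $\R^{n+1}$. This yields the bound on $H$.
\end{proof}

\section{Compactness and weighted energy}\label{sec:cpt}

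In this section we show that the Giga--Kohn energy of a distributional solution
is bounded and continuous in time. This is where the inequality $q>p+1$ is used.

\subsection{Compactness}

\begin{proposition}\label{pro:cpt}
Let $M>0$ and $X:=H^1(B_{1/2})\cap L^{p+1}(B_{1/2})$.
After modification on null sets, the distributional solutions in $Q_1$ with
$\esssup_t\|u(t)\|_{q,\infty}\leq M$ form a relatively compact subset of $C([-1/4,0];X)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:loc}, $u=V+H$ in $Q_{1/2}$, where $V:=I(\chi f(u))$.
The functions $H$ form a relatively compact family, so we only consider $V$.
All bounds below are uniform in $u$ and in $t\leq0$.

Fix $m\in(p+1,q)$. By \eqref{eq:holder}, $\chi f(u)$ is bounded in $L^\infty_tL^{m/p}_x$.
The smoothing estimate for the heat semigroup shows that $V(t)$ is bounded
in the Bessel potential space $H^{\sigma,m/p}(\R^n)$ for each $0\leq\sigma<2$.
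From the case $\sigma=1$ and the Duhamel formula between $t$ and $t'$, we also obtain
\begin{equation}\label{eq:equi}
	\|V(t)-V(t')\|_{L^{m/p}}\leq C(M)|t-t'|^{1/2}.
\end{equation}
By \eqref{eq:meyer}, $V(t)$ is bounded in $L^{q,\infty}$.
Since $m/p<m<q$, it is bounded in $L^m(\R^n)$.
Complex interpolation \cite[Theorem 6.4.5]{BL76} now bounds $V(t)$ in $H^{\theta\sigma,l}(\R^n)$, where
\[
	\frac1l=\frac{1-\theta+\theta p}{m},\qquad0<\theta<1.
\]
For $\theta=1/2$ we have $l=2m/(p+1)>2$.
We may therefore choose $\theta>1/2$ with $l\geq2$, and then $\sigma<2$ with $\theta\sigma>1$.
By the Rellich theorem and the $L^m$ bound, all the functions $V(t)$ lie in one compact subset of $X$.
On this set, the norms of $X$ and $L^{m/p}(B_{1/2})$ define the same uniform structure.
Hence \eqref{eq:equi} gives equicontinuity in $X$, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

Let $\cA_M$ be the set of distributional solutions in $\R^n\times(-\infty,0)$ such that
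\[
	\esssup_{t<0}\|u(t)\|_{q,r}\leq M.
\]
If $u\in\cA_M$, $z\in\R^n\times(-\infty,0]$ and $\rho>0$,
then $u^{z,\rho}$, restricted to $t<0$, belongs to $\cA_M$.
We record three consequences of Proposition \ref{pro:cpt} and scaling.

First, each $u\in\cA_M$ has a representative which is continuous from $(-\infty,0]$
to $H^1_\loc\cap L^{p+1}_\loc$. We always use this representative.
It satisfies $\|u(t)\|_{q,r}\leq M$ for every $t\leq0$.

Second, for all $x\in\R^n$, $t\leq0$ and $\rho>0$,
\begin{equation}\label{eq:morrey}
	\int_{B_\rho(x)}\big(|\nabla u(t)|^2+|u(t)|^{p+1}+\rho^{-2}u(t)^2\big)\,dy
	\leq C(M)\rho^{n-2\alpha-2}.
\end{equation}

Third, let $u_k$ be distributional solutions in $Q_{R_k}$ with $R_k\to\infty$
and $\esssup_t\|u_k(t)\|_{q,r}\leq M$.
Then a subsequence converges to some $u\in\cA_M$ in
\[
	C([-R^2,0];H^1(B_R)\cap L^{p+1}(B_R))\quad\mbox{ for every }R>0.
\]
We call this \emph{local convergence}. It implies $A(u_k;0,1)\to A(u;0,1)$.

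\subsection{Weighted energy}
For $u\in\cA_M$ and $t<0$, define
\[
	E_u(t):=(-t)^{\alpha+1}\int_{\R^n}
	\Big(\frac{|\nabla u|^2}{2}-\frac{|u|^{p+1}}{p+1}+\frac{\alpha u^2}{4(-t)}\Big)G(x,-t)\,dx.
\]
We also set $\Lambda u:=\alpha u+x\cdot\nabla u+2tu_t$.
Note that $E_{u^{0,\rho}}(t)=E_u(\rho^2t)$.

\begin{lemma}\label{lem:E}
Let $u\in\cA_M$.
\begin{itemize}
\item[(i)] The function $E_u$ is bounded and continuous on $(-\infty,0)$.
If $u_k\in\cA_M$ converges locally to $u$, then $E_{u_k}(t)\to E_u(t)$ for each $t<0$.
\item[(ii)] Let $-\infty\leq a<0$.
If $u$ is bounded on $\R^n\times J$ for every compact $J\subset(a,0)$, then
\begin{equation}\label{eq:mono}
	E_u(t_1)-E_u(t_2)=\frac14\int_{t_1}^{t_2}\int_{\R^n}(-t)^{\alpha-1}(\Lambda u)^2G(x,-t)\,dx\,dt
\end{equation}
for $a<t_1<t_2<0$.
\end{itemize}
\end{lemma}

\begin{proof}
Boundedness follows from \eqref{eq:morrey} with $\rho=\sqrt{-t}$ and the decay of $G$.
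By \eqref{eq:morrey} with $\rho=1$, the contribution of $\{|x|>R\}$ to $E_u(t)$
tends to zero as $R\to\infty$, uniformly for $u\in\cA_M$ and locally uniformly in $t<0$.
The contribution of $B_R$ depends continuously on $t$ and on $u(t)\in H^1(B_R)\cap L^{p+1}(B_R)$.
This proves (i).

In (ii), parabolic regularity shows that $u$ is classical
and that $\nabla u$, $\nabla^2u$ and $u_t$ are bounded on each $\R^n\times J$.
Put $w(y,s):=(-t)^{\alpha/2}u(\sqrt{-t}\,y,t)$ with $s=-\log(-t)$.
The Giga--Kohn identity \cite[Proposition 3]{GK85} reads
\[
	\frac{d}{ds}E_u(-e^{-s})=-\int_{\R^n}w_s^2\,G(y,1)\,dy.
\]
Since $w_s=-\frac12(-t)^{\alpha/2}\Lambda u$, this gives \eqref{eq:mono}.
\end{proof}

\section{$\eps$-regularity}\label{sec:eps}

Smallness in a critical Morrey norm is a known regularity criterion for our equation,
see \cite{BS15,CDZ07}. We need a version that assumes no prior regularity.
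We state it for nonnegative subsolutions, so that it also applies across $\partial\Omega$.
By Kato's inequality, $w=|u|$ satisfies $w_t-\Delta w\leq w^p$
whenever $u$ is a distributional solution.

\begin{theorem}\label{th:eps}
For each $M>0$, there exists $\eps=\eps(n,p,r,M)\in(0,1)$ with the following property.
Let $w\geq0$ satisfy $w_t-\Delta w\leq w^p$ in $Q_1$ in the sense of distributions,
and let $\esssup_t\|w(t)\|_{q,r}\leq M$. If
\[
	A(w;z,\rho)\leq\eps\quad\mbox{ whenever }Q_\rho(z)\subset Q_1,
\]
then $w\leq C$ a.e. in $Q_{1/4}$.
\end{theorem}

\begin{proof}
For $z=(x_0,t_0)$ and $Q_\rho(z)\subset Q_1$, set
\[
	\mu(z,\rho):=\esssup_{t_0-\rho^2<t<t_0}\|w(t)\one_{B_\rho(x_0)}\|_{q,\infty}.
\]
Lemma \ref{lem:loc} and H\"older's inequality give
\begin{equation}\label{eq:wrep}
	w\leq I(\chi w^p)+C\eps^{1/p}\quad\mbox{ a.e. in }Q_{1/2}.
\end{equation}

We first show that $\mu(0,1/2)$ is small. Let $-1/4<t<0$.
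If $\rho\leq1/16$ and $B_\rho(x)$ meets $B_{7/8}$, then $Q_\rho(x,t)\subset Q_1$.
If $\rho>1/16$, then $\rho^{\alpha-n}\iint_{Q_1}w^p\leq C\eps$.
Thus $g=\chi w^p$ satisfies the hypotheses of Proposition \ref{pro:pot}
with $\eta=C\eps$ and $K=CM^p$. By \eqref{eq:wrep},
\[
	\mu(0,1/2)\leq\delta:=C\big(\eps^{1-\frac1p}M+\eps^{\frac1p}\big).
\]

Next we derive a decay estimate.
Apply Lemma \ref{lem:loc} and \eqref{eq:meyer} to $w^{z,\rho}$.
Since $\|\one_{B_\theta}\|_{q,\infty}=C\theta^\alpha$, we obtain
\begin{equation}\label{eq:iter}
	\mu(z,\theta\rho)\leq C_1\big(\mu(z,\rho)^p+\theta^\alpha\mu(z,\rho)\big)
	\quad\mbox{ for }0<\theta\leq1/2.
\end{equation}
Fix $\beta\in(\alpha/p,\alpha)$, and then $\theta\leq1/2$ with $C_1\theta^\alpha\leq\theta^\beta/2$.
Choose $\eps$ so small that $\delta\leq1$ and $C_1\delta^{p-1}\leq\theta^\beta/2$.
For $z\in Q_{1/4}$, we have $Q_{1/4}(z)\subset Q_{1/2}$, and so $\mu(z,1/4)\leq\delta$.
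Induction based on \eqref{eq:iter} gives $\mu(z,\theta^k/4)\leq\theta^{k\beta}\delta$ for all $k\geq0$.
By \eqref{eq:Abound},
\[
	A(w;z,\rho)\leq C\rho^{p\beta}\quad\mbox{ for }z\in Q_{1/4},\ 0<\rho\leq1/4.
\]

Finally, $G(x,t)\leq C\max\{|x|,\sqrt t\}^{-n}$ for $t>0$.
A dyadic decomposition around $z\in Q_{1/4}$ therefore yields
\[
	I(\chi w^p)(z)\leq C\sum_{j\geq2}2^{j\alpha}A(w;z,2^{-j})+C\iint_{Q_1}w^p\leq C,
\]
because $p\beta>\alpha$. In view of \eqref{eq:wrep}, the theorem follows.
\end{proof}

\section{Liouville theorem}\label{sec:liou}

We prove Theorem \ref{th:liou} by contradiction.
Throughout this section, we suppose that $\cA_M\neq\{0\}$ for some $M$,
and $\eps$ is the corresponding constant in Theorem \ref{th:eps}.

\subsection{Existence of a minimal solution}
We measure size by a functional which adds up the contributions of different scales.
For $g\in L^{q,r}(\R^n)$, set
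\[
	a_g(\rho):=\rho^{\alpha-n}\sup_{x\in\R^n}\int_{B_\rho(x)}|g|\,dy,
	\qquad
	N(g):=\int_0^\infty a_g(\rho)^r\,\frac{d\rho}{\rho}.
\]
Since $a_g(\rho)\leq C\rho^\alpha g^{**}(|B_\rho|)$, we have $N(g)\leq C\|g\|_{q,r}^r$.
Clearly $N(g)>0$ unless $g=0$.
If $h=\lambda^\alpha g(x_0+\lambda\,\cdot)$, then $a_h(\rho)=a_g(\lambda\rho)$, and so $N(h)=N(g)$.

\begin{lemma}\label{lem:N}
Let $g_k$ be bounded in $L^{q,r}(\R^n)$, and let $g_k\to g$ in $L^1_\loc$.
Then $N(g)\leq\liminf_kN(g_k)$.
If, in addition, $h_k:=\lambda_k^\alpha g_k(x_k+\lambda_k\,\cdot)\to h$ in $L^1_\loc$
for some $x_k\in\R^n$ and $\lambda_k\to0$, then
\begin{equation}\label{eq:split}
	N(g)+N(h)\leq\liminf_{k\to\infty}N(g_k).
\end{equation}
\end{lemma}

\begin{proof}
For each $\rho$, we have $a_g(\rho)\leq\liminf_ka_{g_k}(\rho)$, and likewise for $h$.
The first assertion follows from Fatou's lemma. For the second, apply Fatou's lemma to both terms in
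\[
	N(g_k)=\int_{\lambda_k^{1/2}}^\infty a_{g_k}(\rho)^r\,\frac{d\rho}{\rho}
	+\int_0^{\lambda_k^{-1/2}}a_{h_k}(\rho)^r\,\frac{d\rho}{\rho}. \qedhere
\]
\end{proof}

Define
\[
	\cN(u):=\sup_{t\leq0}N(u(t)),\qquad
	N_*:=\inf\{\cN(u);\ u\in\cA_M,\ u\neq0\}<\infty.
\]
The functional $\cN$ is lower semicontinuous under local convergence,
and $\cN(u^{z,\rho})\leq\cN(u)$.
We call $U\in\cA_M$ \emph{minimal} if $U\neq0$ and $\cN(U)=N_*$.

\begin{lemma}\label{lem:exist}
A minimal solution exists.
\end{lemma}

\begin{proof}
Let $u\in\cA_M$ be nonzero.
There are $z\in\R^n\times(-\infty,0]$ and $\rho>0$ with $A(u;z,\rho)>\eps$.
Otherwise, Theorem \ref{th:eps} applied to $|u^{0,R}|$ would give
$|u|\leq CR^{-\alpha}$ in $Q_{R/4}$ for every $R$, and so $u=0$.

After rescaling, a minimizing sequence $u_k$ thus satisfies $A(u_k;0,1)>\eps$.
A subsequence converges locally to some $U\in\cA_M$ with $A(U;0,1)\geq\eps$ and $\cN(U)\leq N_*$.
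\end{proof}

\subsection{Properties of minimal solutions}
The next lemma is the step that makes the monotonicity formula available.

\begin{lemma}\label{lem:reg}
Let $U$ be minimal, and let $U(t_0)\neq0$ for some $t_0\leq0$.
Then $U$ is bounded on $\R^n\times J$ for some neighborhood $J$ of $t_0$ in $(-\infty,0]$.
\end{lemma}

\begin{proof}
We claim that there is $\delta\in(0,1)$ such that
\begin{equation}\label{eq:claim}
	A(U;(x,t),\rho)\leq\eps
	\quad\mbox{ for }x\in\R^n,\ t\leq0,\ |t-t_0|\leq\delta,\ \rho\leq\delta.
\end{equation}
If not, there are $z_k=(x_k,t_k)$ and $\rho_k$ with
$t_k\leq0$, $t_k\to t_0$, $\rho_k\to0$ and $A(U;z_k,\rho_k)>\eps$.
Along a subsequence, $U^{z_k,\rho_k}$ converges locally to some $V\in\cA_M$.
Since $A(V;0,1)\geq\eps$, we have $V\neq0$.

Fix $s\leq0$ and put $g_k:=U(t_k+\rho_k^2s)$.
By the continuity of $U$ in time, $g_k\to U(t_0)$ in $L^1_\loc$.
On the other hand, $\rho_k^\alpha g_k(x_k+\rho_k\,\cdot)\to V(s)$ in $L^1_\loc$.
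Since $N(g_k)\leq N_*$, \eqref{eq:split} gives $N(V(s))\leq N_*-N(U(t_0))$.
The right-hand side does not depend on $s$. Hence
\[
	\cN(V)\leq N_*-N(U(t_0))<N_*,
\]
contrary to the definition of $N_*$. This proves \eqref{eq:claim}.

By \eqref{eq:claim}, Theorem \ref{th:eps} applies to $|U^{z,\delta/2}|$
for every $z=(x,t)$ with $t\leq0$ and $|t-t_0|\leq\delta/2$.
Thus $|U|\leq C\delta^{-\alpha}$ in each of the cylinders $Q_{\delta/8}(z)$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:ss}
No minimal solution satisfies $\Lambda U=0$ in $\R^n\times(-\infty,0)$
in the sense of distributions.
\end{lemma}

\begin{proof}
Suppose that $U$ is such a solution.
Then $\partial_\rho U^{0,\rho}=\rho^{-1}(\Lambda U)^{0,\rho}=0$, and so
\[
	U(x,t)=(-t)^{-\alpha/2}W(x/\sqrt{-t}),\qquad W:=U(-1)\in L^{q,r}(\R^n)\setminus\{0\}.
\]
By Lemma \ref{lem:reg} and parabolic regularity, $W$ is a bounded $C^2$ solution of
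\begin{equation}\label{eq:W}
	\Delta W-\frac12y\cdot\nabla W-\frac\alpha2W+|W|^{p-1}W=0\quad\mbox{ in }\R^n.
\end{equation}

For $R>0$ and $-1\leq t<0$, scaling gives
\[
	\|U(t)\one_{\{|x|>R\}}\|_{q,\infty}=\|W\one_{\{|y|>R/\sqrt{-t}\}}\|_{q,\infty}.
\]
By \eqref{eq:tail}, this quantity tends to zero as $t\to0$ for each fixed $R$. Hence $U(0)=0$.
It also tends to zero as $R\to\infty$, uniformly for $-1\leq t<0$.
In view of \eqref{eq:Abound}, we can fix $R$ so large that
Theorem \ref{th:eps} applies to $|U|$ in $Q_1(x_0,0)$ for all $|x_0|\geq R+1$.
Therefore $U$ is bounded on $\{|x|>R+1\}\times(-1/16,0)$.

By parabolic regularity, $U$ is $C^{2,1}$ on $\{|x|\geq R+2\}\times[-1/32,0]$.
On this set it satisfies $|U_t-\Delta U|\leq C|U|$, and it vanishes at $t=0$.
Proposition \ref{pro:uc} (i) shows that $U=0$ there.
Thus $W$ vanishes outside a ball.
Applying Proposition \ref{pro:uc} (ii) to \eqref{eq:W}, we get $W=0$, a contradiction.
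\end{proof}

\subsection{Proof of the Liouville theorem}

\begin{proof}[Proof of Theorem \ref{th:liou}]
Let $U$ be a minimal solution, and choose $t_0\leq0$ with $U(t_0)\neq0$.
The translate $U(\cdot,t_0+\cdot)$ is again minimal, so we may assume $U(0)\neq0$.
Let $(a,0]$, with $-\infty\leq a<0$, be the largest interval ending at $0$ on which $U(t)\neq0$.
By Lemma \ref{lem:reg}, $U$ is bounded on $\R^n\times J$ for every compact $J\subset(a,0]$.
Hence \eqref{eq:mono} holds on $(a,0)$.
Moreover, $U$ and $\nabla U$ are bounded near $t=0$, which implies
\begin{equation}\label{eq:E0}
	\lim_{t\uparrow0}E_U(t)=0.
\end{equation}

We claim that also
\begin{equation}\label{eq:Ea}
	\lim_{t\downarrow a}E_U(t)=0.
\end{equation}
If $a>-\infty$, then $U(a)=0$, and \eqref{eq:Ea} follows from Lemma \ref{lem:E} (i).
Let $a=-\infty$. Since $E_U$ is bounded and monotone, it has a finite limit $E_\infty$ at $-\infty$.
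A subsequence of $U_k:=U^{0,k}$ converges locally to some $V\in\cA_M$ with $\cN(V)\leq N_*$.
For $t_1<t_2<0$, we have
\[
	\frac14\int_{t_1}^{t_2}\int_{\R^n}(-t)^{\alpha-1}(\Lambda U_k)^2G(x,-t)\,dx\,dt
	=E_U(k^2t_1)-E_U(k^2t_2)\to0.
\]
Thus $\Lambda V=0$ in the sense of distributions.
If $V$ were nonzero, it would be minimal, which Lemma \ref{lem:ss} forbids.
Hence $V=0$ and $E_\infty=\lim_kE_{U_k}(-1)=E_V(-1)=0$. This proves \eqref{eq:Ea}.

From \eqref{eq:mono}, \eqref{eq:E0} and \eqref{eq:Ea}, we obtain $\Lambda U=0$ in $\R^n\times(a,0)$.
Consequently, $(-t)^{\alpha/2}\|U(t)\|_{L^\infty}$ is constant on $(a,0)$.
The constant is zero, since $U$ is bounded near $t=0$.
This contradicts the choice of $a$. Therefore $\cA_M=\{0\}$ for every $M$.
\end{proof}

\section{Proof of main theorem}\label{sec:main}

The Liouville theorem excludes concentration at small scales.
We use this first in the interior, and then up to the boundary and the initial time.

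\subsection{Proof of local regularity}

\begin{proof}[Proof of Theorem \ref{th:local}]
Let $\eps$ be given by Theorem \ref{th:eps}.
There is $\delta\in(0,1/8)$, depending only on $n$, $p$, $r$ and $M$, such that
\[
	A(u;z,\rho)\leq\eps\quad\mbox{ for }z\in B_{3/4}\times(-9/16,0],\ \rho\leq\delta.
\]
Otherwise, we could find solutions $u_k$ as in the theorem, points $z_k$ in this set
and $\rho_k\to0$ with $A(u_k;z_k,\rho_k)>\eps$.
The functions $u_k^{z_k,\rho_k}$ solve the equation in $Q_{1/(4\rho_k)}$.
A subsequence would converge locally to a nonzero element of $\cA_M$,
contrary to Theorem \ref{th:liou}.

Applying Theorem \ref{th:eps} to $|u^{z,\delta}|$ for $z\in B_{1/2}\times(-1/4,0]$,
we conclude that $|u|\leq C\delta^{-\alpha}$ a.e. in $Q_{1/2}$.
\end{proof}

\subsection{Absence of concentration}
Let $\Omega$ and $u_0$ be as in Theorem \ref{th:main},
and let $u$ be a mild solution with $\esssup_t\|u(t)\|_{q,r}\leq M$.
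We set $u=0$ for $t<0$.

Choose $1<m_1<q/p$ and $q<m_2<\infty$, and put $Y:=L^{m_1}(\Omega)+L^{m_2}(\Omega)$.
Then $u_0\in Y$ and $f(u)\in L^\infty(0,T;Y)$,
so the right-hand side of \eqref{eq:mild} belongs to $C([0,T];Y)$.
We use it to define $u(t)$ for every $t\in[0,T]$.
By lower semicontinuity, $\|u(t)\|_{q,r}\leq M$ for all such $t$.
The semigroup property gives
\begin{equation}\label{eq:duh}
	u(t)=S_\Omega(t-s)u(s)+\int_s^tS_\Omega(t-\sigma)f(u(\sigma))\,d\sigma
\end{equation}
for $0\leq s<t\leq T$. In particular, $u$ is a distributional solution in $\Omega\times(0,T)$.
Since the Dirichlet heat kernel lies between $0$ and $G$,
\begin{equation}\label{eq:dom}
	|u(t)|\leq G(\cdot,t-s)*|u(s)|+\int_s^tG(\cdot,t-\sigma)*|u(\sigma)|^p\,d\sigma
	\quad\mbox{ in }\R^n.
\end{equation}
Take $s=t-h$, integrate against a nonnegative test function, divide by $h$ and let $h\to0$.
This shows that
\begin{equation}\label{eq:sub}
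	|u|_t-\Delta|u|\leq|u|^p\quad\mbox{ in }\R^n\times(0,T)
\end{equation}
in the sense of distributions.

\begin{proposition}\label{pro:nocon}
As $\delta\to0$,
\[
	\eta_u(\delta):=\sup\{A(u;z,\rho);\ z\in\R^n\times(0,T],\ 0<\rho\leq\delta\}\to0.
\]
\end{proposition}

\begin{proof}
Suppose that $A(u;z_k,\rho_k)\geq c>0$ for some $z_k=(x_k,t_k)$ and $\rho_k\to0$. Set
\[
	u_k:=u^{z_k,\rho_k},\qquad\Omega_k:=\rho_k^{-1}(\Omega-x_k),\qquad b_k:=-t_k/\rho_k^2.
\]
Then $u_k$ satisfies \eqref{eq:duh} in $\Omega_k$ for $b_k\leq s<t\leq0$.
The domain $\Omega_k$ meets $B_1$, and \eqref{eq:holder} gives $c\leq CM^p|b_k|$.
Passing to a subsequence, we may assume that $b_k\to b\in[-\infty,0)$
and that $\Omega_k$ converges, in the sense of Lemma \ref{lem:ker},
to a set $D$ which is $\R^n$ or a half-space.

By Proposition \ref{pro:cpt} and a diagonal argument, a further subsequence converges
to a function $v$ in $C(J;L^p(K))$ for all compact sets $J\subset(b,0]$ and $K\subset D$.
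Set $v=0$ for $x\notin D$ and for $t\leq b$.
By \eqref{eq:holder}, the functions $|u_k(t)|^p$ are uniformly integrable on bounded sets,
so thin neighborhoods of $\partial D$ contribute uniformly little. It follows that
\begin{equation}\label{eq:conv}
	u_k(t)\to v(t)\quad\mbox{ in }L^p_\loc(\R^n)\quad\mbox{ for every }t\leq0,\ t\neq b.
\end{equation}
Hence $\|v(t)\|_{q,r}\leq M$, and dominated convergence in $t$ gives $A(v;0,1)\geq c$.

Let us identify the equation for $v$. For $\varphi\in C_0^\infty(\R^n)$ and $b_k\leq s<t\leq0$,
\begin{equation}\label{eq:weak}
\begin{aligned}
	\int u_k(t)\varphi\,dx&=\int u_k(s)\,S_{\Omega_k}(t-s)\varphi\,dx\\
	&\quad+\int_s^t\!\int f(u_k(\sigma))\,S_{\Omega_k}(t-\sigma)\varphi\,dx\,d\sigma.
\end{aligned}
\end{equation}
By Lemma \ref{lem:ker}, $S_{\Omega_k}(\tau)\varphi\to S_D(\tau)\varphi$ pointwise for each $\tau>0$.
For $\tau$ in a bounded interval, these functions are dominated by a fixed Gaussian.
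The integrals of $|u_k(\sigma)|$ and $|u_k(\sigma)|^p$ over unit balls are uniformly bounded.
Using \eqref{eq:conv}, we can therefore pass to the limit in \eqref{eq:weak}, and we get
\begin{equation}\label{eq:duhv}
	v(t)=S_D(t-s)v(s)+\int_s^tS_D(t-\sigma)f(v(\sigma))\,d\sigma
\end{equation}
for $b<s<t\leq0$.

If $b$ is finite, we also take $s=b_k$ in \eqref{eq:weak}. For every $L>0$,
\[
	\sup_{y\in\R^n}\int_{B_1(y)}|u_k(b_k)|\,dx
	\leq CL\rho_k^\alpha+C\|u_0\one_{\{|u_0|>L\}}\|_{q,\infty}.
\]
By \eqref{eq:tail}, the left-hand side tends to zero,
and so does the first term on the right of \eqref{eq:weak}.
Thus \eqref{eq:duhv} holds for $s=b$, with $v(b)=0$.
Since $v=0$ for $t\leq b$, it then holds for all $s<t\leq0$.

If $D=\R^n$, we conclude that $v\in\cA_M$.
If $D$ is a half-space, we extend $v$ to $\R^n$ by odd reflection.
As $f$ is odd, the extension satisfies \eqref{eq:duhv} with $\R^n$ in place of $D$,
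and so it belongs to $\cA_{2M}$.
In both cases $v=0$ by Theorem \ref{th:liou}. This contradicts $A(v;0,1)\geq c$.
\end{proof}

\subsection{Completion of proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
We start with regularity.
By Proposition \ref{pro:nocon}, there is $\delta_0>0$ with $\eta_u(\delta_0)\leq\eps$,
where $\eps$ is the constant in Theorem \ref{th:eps}.
Let $z=(x,t)\in\R^n\times(0,T]$ and $\rho:=\min\{\delta_0,\sqrt t\}$.
In view of \eqref{eq:sub}, that theorem applies to $|u^{z,\rho}|$
and gives $|u|\leq C\rho^{-\alpha}$ in $Q_{\rho/4}(z)$.
Hence $u$ is bounded on $\Omega\times(\tau,T)$ for each $\tau>0$.
Parabolic regularity shows that $u\in C^{2,1}(\Omega\times(0,T))$.

We turn to uniqueness.
Let $u_1$ and $u_2$ be mild solutions with the same initial value, both bounded by $M$ in $L^{q,r}$.
By continuity in $Y$, there is a largest $t_0\in[0,T]$ such that $u_1=u_2$ on $[0,t_0]$.
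Suppose that $t_0<T$, and set $g:=u_1(t_0)\in L^{q,r}(\Omega)$.
For $L>0$ and small $\delta>0$, put $J:=(t_0,t_0+\delta^2)\subset(0,T)$.
By \eqref{eq:dom}, we have $|u_i(t)|\leq L+h_i(t)$ for $t\in J$, where
\[
	h_i(t):=G(\cdot,t-t_0)*(|g|\one_{\{|g|>L\}})+I(|u_i|^p\one_J)(t).
\]

We estimate the last term by Proposition \ref{pro:pot}.
For $t\in J$ and $x\in\R^n$, the definition of $\eta_{u_i}$ and \eqref{eq:holder} give
\[
	\rho^{\alpha-n}\iint_{Q_\rho(x,t)}|u_i|^p\one_J\leq
	\left\{
	\begin{aligned}
		&\eta_{u_i}(\sqrt\delta)&&\mbox{ if }\rho\leq\sqrt\delta,\\
		&CM^p\delta^2\rho^{-2}\leq CM^p\delta&&\mbox{ if }\rho>\sqrt\delta.
	\end{aligned}
	\right.
\]
Therefore $\kappa:=\max_i\sup_{t\in J}\|h_i(t)\|_{q,\infty}$ satisfies
\begin{equation}\label{eq:kappa}
	\kappa\leq\|g\one_{\{|g|>L\}}\|_{q,\infty}
	+CM\max_{i=1,2}\big(\eta_{u_i}(\sqrt\delta)+M^p\delta\big)^{1-\frac1p}.
\end{equation}

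Let $w:=|u_1-u_2|$. From \eqref{eq:duh} with $s=t_0$, we have
\[
	w(t)\leq CI\big((L^{p-1}+h_1^{p-1}+h_2^{p-1})\,w\one_J\big)(t)\quad\mbox{ for }t\in J.
\]
We use Minkowski's inequality for the term containing $L$,
and \eqref{eq:holder} and \eqref{eq:meyer} for the other two. This yields
\[
	\sup_{t\in J}\|w(t)\|_{q,\infty}
	\leq C_2(L^{p-1}\delta^2+\kappa^{p-1})\sup_{t\in J}\|w(t)\|_{q,\infty},
\]
and the supremum is finite.
By \eqref{eq:tail}, \eqref{eq:kappa} and Proposition \ref{pro:nocon},
we can choose first $L$ large and then $\delta$ small
so that $C_2(L^{p-1}\delta^2+\kappa^{p-1})\leq1/2$.
Then $w=0$ on $J$, contrary to the definition of $t_0$. Hence $u_1=u_2$ on $[0,T]$.
\end{proof}

\appendix

\section{Heat kernels of rescaled domains}\label{sec:ker}

For an open set $O\subset\R^n$, let $G_O(x,y,t)$ be its Dirichlet heat kernel, extended by zero.

\begin{lemma}\label{lem:ker}
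Let $\Omega$ be $\R^n$ or a domain with compact $C^1$ boundary.
Let $x_k\in\R^n$ and $\rho_k\to0$,
and suppose that each $\Omega_k:=\rho_k^{-1}(\Omega-x_k)$ meets $B_1$.
Then there is a set $D$, equal to $\R^n$ or to an open half-space,
such that the following hold along a subsequence.
\begin{itemize}
\item[(i)] Each compact subset of $D$ lies in $\Omega_k$ for large $k$,
and each compact subset of $\R^n\setminus\overline D$ is disjoint from $\Omega_k$ for large $k$.
\item[(ii)] $G_{\Omega_k}(x,y,t)\to G_D(x,y,t)$ for all $x,y\in\R^n$ and $t>0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\operatorname{dist}(0,\partial\Omega_k)\to\infty$ along a subsequence,
set $D_h:=\R^n$ for all $h\in\R$.
Otherwise, we may choose $y_k\in\partial\Omega_k$ converging to a point $y_\infty$,
with inner unit normals converging to a vector $\nu$.
In this case, set $D_h:=\{x;\ (x-y_\infty)\cdot\nu>h\}$. Let $D:=D_0$.
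Since $\partial\Omega$ is compact and of class $C^1$, for any $h,R>0$ we have
\begin{equation}\label{eq:sand}
	D_h\cap B_R\subset\Omega_k\cap B_R\subset D_{-h}\quad\mbox{ for large }k.
\end{equation}
This proves (i).

For any open set $O$ and $x,y\in B_{R/2}$,
the strong Markov property of Brownian motion at the exit time from $B_R$ gives
\[
	0\leq G_O(x,y,t)-G_{O\cap B_R}(x,y,t)\leq\sup_{|\xi|=R,\ s>0}G(\xi-y,s)\leq CR^{-n}.
\]
The kernels increase with the domain. Hence \eqref{eq:sand} implies
\[
	G_{D_h}(x,y,t)-CR^{-n}\leq G_{\Omega_k}(x,y,t)\leq G_{D_{-h}}(x,y,t)+CR^{-n}
\]
for large $k$. By the reflection formula, $G_{D_h}(x,y,t)$ is continuous in $h$.
Letting $k\to\infty$, $R\to\infty$ and $h\to0$ in this order, we obtain (ii).
\end{proof}

\section{Unique continuation results}\label{sec:uc}

We state the results used in Lemma \ref{lem:ss}.
Part (i) is a special case of \cite[Theorem 1]{ESS03}, and part (ii) follows from \cite{Ar57}.

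\begin{proposition}\label{pro:uc}
\mbox{}
\begin{itemize}
\item[(i)] Let $R,\tau,K>0$, and let $v$ be a bounded $C^{2,1}$ function
on $(\R^n\setminus B_R)\times[-\tau,0]$.
If $|v_t-\Delta v|\leq K(|v|+|\nabla v|)$ and $v(\cdot,0)=0$, then $v\equiv0$.
\item[(ii)] Let $W\in C^2(\R^n)$ satisfy $|\Delta W|\leq K(x)(|W|+|\nabla W|)$
with a locally bounded function $K$.
If $W$ vanishes on a nonempty open set, then $W\equiv0$.
\end{itemize}
\end{proposition}

\end{document}
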